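\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathit{He}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\par\medskip\noindent\textit{#1}\par\nopagebreak\noindent\ignorespaces}

\begin{document}

\title{When Is the Model Selection Curse Unavoidable?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eliaz and Spiegler (2019) showed that an agent may profit from lying to a penalized regression that acts in his interest, though never when the sample noise is symmetric. They asked whether penalties that vanish quickly with the sample size remove this incentive. We prove a converse to their theorem and answer their question. For smooth, thin-tailed noise, a single non-trivial penalty is incentive-compatible at infinitely many sample sizes only if the noise is symmetric. Under smooth, light-tailed, skewed noise, no rate of decay helps. More generally, if the first non-zero odd moment has order $k$, then in large samples exactly $(k-3)/2$ small positive penalty levels are incentive-compatible. Examples show that the restrictions on the noise cannot be dropped.
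\end{abstract}

\section{Introduction}

A system that tailors its recommendations to a user needs to know who the user is and what people like him want. Typically it asks him the former and estimates the latter from data. Even when serving the user is the system's only goal, it is not clear that he should answer honestly. His answer matters only if the estimated model makes use of it, and that event says something about the errors in the data.

Eliaz and Spiegler (2019), henceforth ES, discovered this effect and named it the \textit{model selection curse}. They considered a regression on one binary variable, with $L_0$ and $L_1$ penalties of sizes $c_0$ and $c_1$. Their main positive result is that symmetric noise makes honesty optimal whatever the agent believes about the true coefficients. On the negative side, they studied an example with two-point noise, in which the incentive to lie survives as the sample size $N$ grows and the penalty stays fixed.

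This leaves two questions. First, \textit{is symmetry necessary?} Second, \textit{can the statistician escape the curse by letting the penalty shrink fast enough with $N$?} ES posed the second as an open problem, together with the task of characterizing incentive-compatibility for general $N,c_0,c_1$.

Our main result, Proposition \ref{converse}, answers the first question. Suppose that the noise $\varepsilon$ is mildly smooth and that $\E\exp|\varepsilon|^{\alpha}<\infty$ for some $\alpha>1$. Fix any penalty. There are then just three ways for it to be incentive-compatible at infinitely many sample sizes: the noise is symmetric, or the penalty is zero, or the threshold for including the variable is at least twice the largest possible absolute error. The result becomes false if smoothness is dropped, and also if $\alpha$ is allowed to be any number below one.

Proposition \ref{rates} answers the second question for smooth noise with an exponential moment. If the third moment is not zero, then in all large samples \textit{every} small positive penalty fails, so no rate is fast enough. If the first non-zero odd moment has order $k$, exactly $(k-3)/2$ small positive penalty levels succeed for each mix of the two penalties. We also count the successful penalties that are not small.

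Some of our results hold at every sample size. We identify the noise distributions for which all penalties are incentive-compatible, and they turn out to include asymmetric ones. For log-concave noise we reduce incentive-compatibility to one equation, and we solve the two-point example of ES for all $N,c_0,c_1$.

The intuition comes from an agent who believes that the true coefficient is a small number $\beta$. Impersonating the other type costs him an amount of order $\beta^2$. Selection correlates the estimated slope with the error in the estimated level, and exploiting this correlation is worth an amount of order $\beta$. Honesty requires the first-order term to cancel exactly. Most of our work consists in finding out when it can.

\head{Related literature}
The model, and the expression for the gain from lying with which we begin, are due to ES. Eliaz and Spiegler (2022) extend the model to several explanatory variables. Caner and Eliaz (2021) study the LASSO with many random covariates, and give sufficient conditions for an asymptotic version of incentive-compatibility, including a lower bound on the tuning parameter. We keep the original setting and its exact incentive constraint, and look for conditions that are both necessary and sufficient. That coefficients near zero undermine pointwise asymptotics after model selection is a theme of Leeb and P\"{o}tscher (2005).

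We borrow several tools. The constant-regression condition in Proposition \ref{balanced}, and its treatment by characteristic functions, belong to the tradition of Kagan, Linnik and Rao (1973). We use Efron's (1965) monotonicity theorem and the saddlepoint method of Daniels (1954). The proof of the converse uses common right factors of entire functions, an idea developed by Eremenko and Rubel (1996).

\section{A Model}

An agent privately knows his type $x\in\{0,1\}$. His loss from an action $a$ is $(a-\beta_0-\beta_1x)^2$. For each $x$, a statistician sees $N\geq1$ observations $y_x^n=\beta_0+\beta_1x+\varepsilon_x^n$. The errors are independent copies of a variable $\varepsilon$ with mean zero, variance $\sigma^2\in(0,\infty)$ and characteristic function $\chi$. Given $c_0,c_1\geq0$, the statistician chooses $(b_0,b_1)$ to minimize
\[
\sum_{x,n}(y_x^n-b_0-b_1x)^2+N\left(c_0\mathbf 1_{b_1\neq0}+c_1|b_1|\right),
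\]
with ties resolved in favor of including $x$. The agent, who does not see the sample, reports $r\in\{0,1\}$ and receives the action $b_0+b_1r$.

\begin{definition}
The estimator is \textbf{incentive-compatible} (IC) if, for all $(\beta_0,\beta_1)$ and both types $x$, the report $r=x$ minimizes the agent's expected loss.
\end{definition}

It is convenient to describe a penalty by its \textit{jump} $j=\sqrt{2c_0}$ and its \textit{threshold} $t=c_1+j$. When $t>0$, we call $\rho=j/t\in[0,1]$ the \textit{mix}. Thus $\rho=0$ is the LASSO and $\rho=1$ is the pure $L_0$ penalty.

Let $\bar\varepsilon_x$ be the average error in group $x$, and put
\[
S=\bar\varepsilon_1+\bar\varepsilon_0,\qquad D=\bar\varepsilon_1-\bar\varepsilon_0 .
\]
We will often use the fact that $(S,D)$ and $(S,-D)$ have the same distribution. Writing $\E[X;F]$ for $\E[X\mathbf 1_F]$, define
\[
U(z)=\Pr(D\geq z),\qquad V(z)=\E[S;D\geq z],\qquad m(z)=\E[S\mid D=z].
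\]
If $D$ has a density $u$, let $v=mu=-V'$. In that case $V$ is odd. All these functions depend on $N$. Finally, let $\underline e<0<\bar e$ be the ends of the support of $\varepsilon$, and set
\[
R=\bar e-\underline e,\qquad \bar t=2\max\{\bar e,-\underline e\}\geq R .
\]
Both are infinite when the noise is unbounded.

\section{Analysis}

We start by reducing the agent's problem to one inequality. Let
\[
h(z)=\operatorname{sign}(z)(|z|-c_1)\mathbf 1_{|z|\geq t},\qquad
q_\beta=\tfrac12\left[h(D+\beta)-h(D-\beta)\right].
\]

\begin{proposition}\label{basic}
The estimated slope is $b_1=h(\beta_1+D)$.\footnote{The arXiv version of ES gives the threshold as $\sqrt{c_1^2+2c_0}$, because the $L_1$ cost is left out when the two candidate models are compared. Our arguments use only $j=t-c_1\in[0,t]$, so they apply with either threshold.} Honesty is optimal for both types if and only if, for $\beta=|\beta_1|$,
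\begin{equation}\label{ic1}
|\E[Sq_\beta]|\leq\beta\,\E[q_\beta].
\end{equation}
Equivalently,
\begin{equation}\label{ic2}
\left|\int_{t-\beta}^{t+\beta}\!V+j\big(V(t-\beta)-V(t+\beta)\big)\right|
\leq\beta\left[\int_{t-\beta}^{t+\beta}\!U+j\big(U(t-\beta)-U(t+\beta)\big)\right].
\end{equation}
\end{proposition}

\begin{proof}
Given $b_1$, the best intercept is $b_0=\beta_0+\frac12(\beta_1+S-b_1)$. With $z=\beta_1+D$, the slope then minimizes $\frac12(z-b_1)^2+c_0\mathbf 1_{b_1\neq0}+c_1|b_1|$. A non-zero minimizer requires $|z|>c_1$ and equals $\operatorname{sign}(z)(|z|-c_1)$. It improves on zero by $\frac12(|z|-c_1)^2-c_0$. Hence $b_1=h(z)$.

Lying lowers the realized loss of type 1 by $b_1(S-\beta_1)$ and that of type 0 by $-b_1(S+\beta_1)$. So honesty is optimal for both if and only if $|\E[Sb_1]|\leq\beta_1\E[b_1]$. Averaging over the two signs of $D$ gives (\ref{ic1}). For (\ref{ic2}), write $h(z)=h_+(z)-h_+(-z)$ with $h_+(z)=(z-t)_++j\mathbf 1_{z\geq t}$. Then $\E[Sq_\beta]=\E[Sh_+(D+\beta)]-\E[Sh_+(D-\beta)]$, and $\E[S(D-z)_+]=\int_z^\infty V$. The same holds with $1,U$ in place of $S,V$.
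\end{proof}

The weight $q_\beta$ measures how much the report matters. Directly from its definition,
\begin{equation}\label{weight}
q_\beta\geq\tfrac12\min\{2\beta,(|D|+\beta-t)_+\},\quad |q_\beta-\beta|\leq t,\quad q_\beta=0\ \text{ if }|D|<t-\beta .
\end{equation}
This settles the extreme penalties. The case $t=0$ is due to ES.

\begin{claim}\label{extreme}
For every $N$, the estimator is IC if $t=0$ or $t\geq\bar t$. It is not IC if $R\leq t<\bar t$.
\end{claim}

\begin{proof}
If $t=0$, then $\E[Sq_\beta]=\beta\E[S]=0$. If $t\geq\bar t$, then $|S|+|D|=2\max_x|\bar\varepsilon_x|\leq t$, so $|S|\leq\beta$ wherever $q_\beta>0$. Now let $R\leq t<\bar t$, and without loss of generality let $\bar t=2\bar e$. Take $\beta=t-R+\eta$ with $0<2\eta<\bar t-t$. Then $\E[q_\beta]>0$. Wherever $q_\beta>0$ we have $|D|\geq R-\eta$, and so $S\geq\bar e+\underline e-\eta>\beta$. Thus (\ref{ic1}) fails.
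\end{proof}

Call the noise \textit{balanced} if $\E[\varepsilon+\varepsilon'\mid\varepsilon-\varepsilon']=0$ for two independent draws. Symmetric noise is balanced, and this is the property that drives the positive result of ES. It is also necessary if we want all penalties to work.

\begin{proposition}\label{balanced}
The following are equivalent: (i) the noise is balanced; (ii) the estimator is IC for all $N,c_0,c_1$; (iii) for some $N$ and some mix $\rho$, the estimator is IC for all $t>0$.
\end{proposition}

\begin{proof}
By independence, $\E[Se^{iyND}]=2|\chi(y)|^{2N-2}\operatorname{Im}\big(\chi'(y)\overline{\chi(y)}\big)$. Whether this vanishes for all $y$ does not depend on $N$. So for each $N$, balance is equivalent to $\E[S\mid D]=0$. Since $q_\beta\geq0$, (i) implies (ii), which implies (iii).

Assume (iii). Put $j=\rho t$ in (\ref{ic2}), divide by $2\beta$ and let $\beta\to0$. The right side tends to zero for almost every $t$ and is locally bounded. Hence $V-\rho tV'=0$ on $(0,\infty)$ in the sense of distributions. Either $\rho=0$ and $V=0$, or $V$ is a multiple of $t^{1/\rho}$ and vanishes because it is bounded. The signed measure $\E[S;D\in\cdot\,]$ is thus zero on $(0,\infty)$. It is even and has total mass zero, so $\E[S\mid D]=0$.
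\end{proof}

\head{Example 1: Balanced but asymmetric noise}
We use a classical product of Ingham (1934). For $n\geq2$, take $a_n$ proportional to $1/(n\log^2n)$ with $\sum a_n=1/6$. Let $f_0(e)$ be the density proportional to $\prod_n\big(\sin(a_ne)/(a_ne)\big)^2$. Its characteristic function $\chi_0$ is real and vanishes outside $[-\frac13,\frac13]$. Counting the factors with $a_n|e|\geq2$ gives $f_0(e)\leq\exp(-c|e|/\log^2|e|)$ for some $c>0$ and all large $|e|$.

The asymmetric density $f_0(e)(1+\sin e)$ has characteristic function $\chi(y)=\chi_0(y)+\frac1{2i}[\chi_0(y+1)-\chi_0(y-1)]$. This is real near zero, so the mean is zero. Near every point it is real or purely imaginary, so $\operatorname{Im}(\chi'\bar\chi)=0$ and the noise is balanced. Note that $\E\exp|\varepsilon|^\alpha<\infty$ for all $0<\alpha<1$. $\square$\medskip

We now consider one penalty at a time. When $D$ has a density, set $A=V+jv$ and $B=U+ju$. Then (\ref{ic2}) reads
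\begin{equation}\label{ic3}
\left|\int_{t-\beta}^{t+\beta}A\right|\leq\beta\int_{t-\beta}^{t+\beta}B .
\end{equation}
If $v$ is continuous at $t$, letting $\beta\to0$ gives the necessary condition
\begin{equation}\label{foc}
V(t)+jv(t)=0 .
\end{equation}
In the other direction, (\ref{ic3}) holds for all $\beta$ if, for all $z$,
\begin{equation}\label{suff}
|A(z)|\leq|z-t|\,B(z).
\end{equation}

Efron's theorem says that if $X,Y$ are independent and log-concave, either on the line or on the integers, then $\E[X\mid X+Y=z]$ and $\E[Y\mid X+Y=z]$ are non-decreasing in $z$ (see Saumard and Wellner (2014), Theorem 6.1 and Remark 6.2). The two functions add up to $z$, so their difference is 1-Lipschitz. Convolution preserves log-concavity, so we may take $X=\bar\varepsilon_1$ and $Y=-\bar\varepsilon_0$. Hence $m$ is 1-Lipschitz whenever the noise is log-concave.

\begin{proposition}\label{logconcave}
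Suppose the noise has a log-concave density. For every $N$ and every penalty with $0<t<R$, the estimator is IC if and only if (\ref{foc}) holds.
\end{proposition}

\begin{proof}
We assume $A(t)=0$ and verify (\ref{suff}). Let $W(z)=\int_z^\infty U=\E(D-z)_+$. The density $u$ is even and log-concave, so $U$ and $W$ are log-concave too. Almost everywhere on $[0,R)$ this gives $0\leq-u'/u\leq u/U\leq U/W$, and so
\begin{equation}\label{lc}
Wu\leq U^2,\qquad W|u'|\leq Uu .
\end{equation}
From $A'=jum'+mB'$ and $mB-A=mU-V$ we get
\begin{equation}\label{deriv}
B^2(A/B)'=jum'B+(mU-V)B' .
\end{equation}
Since $m$ is 1-Lipschitz, $|mU-V|\leq W$. The right side of (\ref{deriv}) is therefore at most $juB+W(u+j|u'|)\leq B^2$ in absolute value. This proves (\ref{suff}) on $[0,R)$. For $z\geq R$ both sides vanish.

Next, the first inequality in (\ref{lc}) at zero says that $u(0)\E|D|\leq\frac12$. Since $\E[m(D)]=0$, we have $|m(z)|\leq\E|D|+|z|$, and so $|v(z)|\leq\frac12+|z|u(z)|$. For $z<0$, integrating from zero gives $|V(z)|\leq|z|U(z)$. Hence $|A(z)|\leq|z|B(z)+j/2\leq(|z|+t)B(z)$.
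\end{proof}

For instance, let the noise be a centered gamma variable with unit scale and shape at least one. Integration by parts gives $\E[Sf(D)]=\E[Df'(D)]/N$ for test functions $f$, so $V(z)=zu(z)/N$. The left side of (\ref{foc}) is $[c_1u(t)-jtu'(t)]/N$. This is positive, because $u$ is a scale mixture of centered normal densities. No positive penalty is IC at any sample size.

When the noise is log-concave on an arithmetic progression, the argument takes a different form. Suppose $\Pr(D=t)>0$ and $m(t)=0$. Then $|m(z)|\leq|z-t|$, so $|V(t-\beta)-V(t+\beta)|\leq\beta[U(t-\beta)-U(t+\beta)-\Pr(D=t)]$. By (\ref{ic2}), the estimator is IC provided that
\begin{equation}\label{grid}
\left|\int_{t-\beta}^{t+\beta}V\right|\leq\beta\int_{t-\beta}^{t+\beta}U+j\beta\Pr(D=t)\qquad\text{for all }\beta>0 .
\end{equation}

\head{Example 2: The two-point noise of ES}
Let $\varepsilon$ equal $-1$ with probability $p>\frac12$ and $d=p/(1-p)$ otherwise. Put $\lambda=p(1-p)$. Let $\pi_N$ be the distribution after $N$ steps of a random walk from zero whose steps $-1,0,1$ have probabilities $\lambda,1-2\lambda,\lambda$.

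\begin{proposition}\label{bernoulli}
With this noise, and for any $N,c_0,c_1$, the estimator is IC if and only if $t=0$, or $t\geq2d$, or $t=i(d+1)/N$ for an integer $1\leq i<N$ such that
\[
\pi_N(i)=\pi_{N-1}(i)\quad\text{and}\quad j\pi_N(i)\geq2\lambda(d-1)\left[\pi_{N-1}(i-1)-\pi_{N-1}(i)\right].
\]
\end{proposition}

\begin{proof}
By Claim \ref{extreme} we may assume $0<t<R=d+1$. Let $z_i=i(d+1)/N$. Then $\Pr(D=z_i)=\pi_N(i)$ and
\[
\E[S;D=z_i]=(d-1)[\pi_N(i)-\pi_{N-1}(i)].
\]
This is immediate for $N=1$, and follows in general by convolution. Summing gives $V(z_i)=\lambda(d-1)[\pi_{N-1}(i-1)-\pi_{N-1}(i)]$. The two conditions in the statement thus say that $m(t)=0$ and $2V(t)\leq j\Pr(D=t)$.

The absolute value of the walk is a Markov chain with a tridiagonal transition matrix. Its $2\times2$ minors are non-negative because $(1-2\lambda)^2\geq2\lambda^2$, so it preserves the likelihood-ratio order (Karlin (1968)). The chain starts at its lowest state, so by induction $\pi_{N-1}(i)/\pi_N(i)$ is non-increasing on $0\leq i\leq N$. Thus $m$ is non-decreasing in $|z|$. Since $\E[m(D)]=0$ and $m(R)>0$, it follows that $V>0$ on $(0,R]$.

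For small $\beta$, (\ref{ic2}) becomes
\[
\big|\beta\big(V(t)+V(t+)\big)+j\,\E[S;D=t]\big|\leq\beta j\Pr(D=t)+O(\beta^2).
\]
This requires $j\E[S;D=t]=0$ and $0<V(t)+V(t+)\leq j\Pr(D=t)$, which yields the stated conditions. Conversely, if $m(t)=0$, the monotonicity of $m$ implies $|V|\leq V(t)$ everywhere. Then $2V(t)\leq j\Pr(D=t)$ gives (\ref{grid}).
\end{proof}

The difference $\pi_N(i)-\pi_{N-1}(i)$ is a polynomial in $\lambda$ with lowest term $\binom{N-1}{i-1}\lambda^i$. So for all but countably many $p$, \textit{the curse strikes exactly when $0<c_1+\sqrt{2c_0}<2d$, whatever the sample size}. Exceptions do occur. One is $\lambda=\frac15$, $N=3$, $i=1$, $c_1=0$, where $\pi_3(1)=\pi_2(1)=\frac6{25}$ and $\pi_2(0)=\frac{11}{25}$.

\section{Can Any Penalty Escape the Curse in Large Samples?}

\begin{definition}
The noise is \textbf{light-tailed} if $M(\theta)=\E[e^{\theta\varepsilon}]$ is finite near zero. It is \textbf{smooth} if $|\chi(y)|=O(|y|^{-\eta})$ as $|y|\to\infty$, for some $\eta>0$.
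\end{definition}

Every density of bounded variation is smooth in this sense. For light-tailed noise, let $(-\bar\theta,\bar\theta)$ be the largest open interval on which $\psi(\theta)=M(\theta)M(-\theta)$ is finite. Put
\[
\Lambda=\log M,\qquad K=\log\psi,\qquad g(\theta)=\Lambda'(\theta)+\Lambda'(-\theta).
\]
The increasing function $K'$ maps $(-\bar\theta,\bar\theta)$ onto an interval $(-\bar z,\bar z)$, and $\bar z=R$ if $\bar\theta=\infty$. Let $\theta(z)$ be its inverse, and define
\[
I(z)=z\theta(z)-K(\theta(z)),\qquad \mu(z)=g(\theta(z)).
\]
The function $I$ is strictly increasing on $[0,\bar z)$. The function $\mu$ is even and analytic, with $\mu(0)=0$ and
\[
|\mu'(z)|=\frac{|\Lambda''(\theta)-\Lambda''(-\theta)|}{\Lambda''(\theta)+\Lambda''(-\theta)}<1 .
\]
Since $g$ is the derivative of $\log[M(\theta)/M(-\theta)]$, it vanishes identically exactly when the noise is symmetric. Otherwise there is a smallest odd $k\geq3$ with $\E[\varepsilon^k]\neq0$, and $g$ has a zero of order $k-1$ at the origin.

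We first hold both the penalty and the agent's belief fixed, as ES do.

\begin{proposition}\label{limit}
Let the noise be light-tailed and fix a penalty with $0<t<\bar z$. Let $\beta^*$ be the unique solution in $[0,t)$ of $\beta=|\mu(t-\beta)|$. If $0<|\beta_1|<\beta^*$, some type gains from lying for all large $N$. If $|\beta_1|>\beta^*$, neither does for large $N$.
\end{proposition}

\begin{proof}
Fix $\beta>0$ and let $z=(t-\beta)_+$. By (\ref{weight}) and Cram\'{e}r's theorem, $\E[q_\beta]\geq e^{-NI(z)-o(N)}$. Let $\tilde\E$ be the expectation after reweighting by $e^{N[\theta(z)D-K(\theta(z))]}$. For any $X\geq0$,
\begin{equation}\label{tilt}
\E[X;D\geq z]\leq e^{-NI(z)}\,\tilde\E[X].
\end{equation}
Under $\tilde\E$, the variable $S$ is an average of $N$ i.i.d.\ light-tailed variables with mean $\mu(z)$. So for each $\eta>0$, the variable $X=|S-\mu(z)|\mathbf 1_{|S-\mu(z)|>\eta}$ has exponentially small $\tilde\E[X]$. As $q_\beta\leq(\beta+t)\mathbf 1_{|D|\geq z}$, we get $\E[Xq_\beta]/\E[q_\beta]\to0$. Hence $\E[Sq_\beta]/\E[q_\beta]\to\mu(z)$. Now use (\ref{ic1}) and the fact that $\beta-|\mu((t-\beta)_+)|$ is strictly increasing.
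\end{proof}

In Example 2, $\mu(z)=\sqrt{z^2+a^2}-a$ with $a=2d/(d-1)$. Then $\beta^*=t^2/(2t+2a)$, which for $c_1=0$ is the formula of ES.

Proposition \ref{limit} does not yet give a converse, because asymmetric noise can have $\mu(t)=0$. Any profitable lie must then rest on beliefs that move with $N$. Our main result says that such a lie always exists in large samples.

\begin{proposition}\label{converse}
Suppose the noise is smooth and $\E\exp|\varepsilon|^\alpha<\infty$ for some $\alpha>1$. For any fixed $c_0,c_1\geq0$, the following are equivalent:
\begin{enumerate}
\item[(i)] The estimator is IC for infinitely many $N$.
\item[(ii)] The estimator is IC for every $N$.
\item[(iii)] The noise is symmetric, or $t=0$, or $t\geq\bar t$.
\end{enumerate}
\end{proposition}

The next result is uniform over penalties, so it covers every rule for adjusting them to the sample size within the stated range. Both proofs are in the Appendix.

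\begin{proposition}\label{rates}
Suppose the noise is smooth, light-tailed and asymmetric. Fix $T\in(0,\bar z)$ with $\mu(T)\neq0$, and let $n(T)$ be the number of zeros of $\mu$ in $(0,T)$, counted with multiplicity. There are constants $N_0$ and $C$ such that the following hold for all $N\geq N_0$.
\begin{enumerate}
\item[(i)] A penalty with $0<t\leq T$ is IC if and only if it satisfies (\ref{foc}).
\item[(ii)] For every mix $\rho\in[0,1]$, the number of IC thresholds in $(0,T]$ is exactly
\[
\frac{k-3}{2}+n(T).
\]
\item[(iii)] Each of these thresholds exceeds $1/(C\sqrt N)$ and lies within $C/\sqrt N$ of a zero of $\mu$ in $[0,T)$.
\end{enumerate}
\end{proposition}

To answer the question of ES, take $T$ so small that $n(T)=0$. If $\E[\varepsilon^3]\neq0$, the count is zero. \textit{Every sequence of positive penalties that tends to zero then violates incentive-compatibility for all large $N$.} For any asymmetric noise covered by the proposition, the same is true of vanishing thresholds with $\sqrt N\,t\to0$ or $\sqrt N\,t\to\infty$. The second case contains the rules, such as BIC, that select the true model with probability tending to one. When $k=5$, exactly one small positive LASSO penalty works, and the proof shows that it satisfies $c_1\sim\sigma\sqrt{6/N}$.

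One might hope that these results hold for all noise distributions. They do not. The noise in Example 1 is smooth, so Proposition \ref{converse} fails for every $\alpha<1$, and light tails cannot be omitted from Proposition \ref{rates}. The next two examples concern smoothness.

\head{Example 3: A fixed penalty that always works}
Let $\varepsilon$ be integer-valued, with $\Pr(\varepsilon=n)$ proportional to
\[
e^{-n^2/4}\left[1+a_1\sin(\pi n/4)+a_2\sin(3\pi n/4)\right].
\]
A zero mean is one homogeneous linear condition on $(a_1,a_2)$. Choose a small non-zero solution. The noise is then log-concave, with Gaussian tails. It is asymmetric, because the two sines are linearly independent on the integers. We claim that $c_0=8$, $c_1=0$, that is $t=j=4$, is IC for every $N$.

Both sines are symmetric about $2$ and about $-2$. After reweighting by $e^{ND}$, each $\varepsilon_1^n$ is therefore symmetric about $2$ and each $\varepsilon_0^n$ about $-2$. So $(S,D)$ is then distributed as $(-S,8-D)$. The reweighting leaves the law of $S$ given $D$ unchanged, and hence $m(4)=0$. The reweighted $D$ is log-concave and symmetric about $4$, so $\Pr(D=4+i/N)\leq e^{-i}\Pr(D=4)$. Using $|m(z)|\leq|z-4|$,
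\begin{align*}
\left|\int_{4-\beta}^{4+\beta}V\right|-\beta\int_{4-\beta}^{4+\beta}U
&\leq\E\big[(|D-4|-\beta)\min\{(D-4+\beta)_+,2\beta\}\big]\\
&\leq2\beta\,\E(D-4)_+\leq2\beta\Pr(D=4)\sum_{i\geq1}ie^{-i}.
\end{align*}
The sum is less than one, so (\ref{grid}) holds. $\square$

\head{Example 4: Skewed noise for which a fast rate works}
Let $\varepsilon$ be uniform on $\{1,\sqrt2,-1-\sqrt2\}$, so that $\E[\varepsilon^3]\neq0$. Here $D=0$ exactly when each value occurs equally often in the two groups. This event is invariant under permutations of the three values, so $\E[S;D=0]=0=\E[S;D\neq0]$. Let $\delta_N$ be the smallest positive value of $D$, and take $t\leq\delta_N/2$. If $\beta\leq\delta_N/2$, then $q_\beta=\beta$ whenever $D\neq0$, so $\E[Sq_\beta]=0$. If $\beta>\delta_N/2$, then (\ref{weight}) gives $|\E[Sq_\beta]|\leq t\E|S|$ and $\beta\E[q_\beta]\geq\beta(\beta-t)$. Thus, for each $N$, all sufficiently small penalties are IC. $\square$

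\section{Conclusion}

Under smooth, thin-tailed noise, symmetry is the only thing that protects a non-trivial fixed penalty from the model selection curse in large samples. Shrinking the penalty does not help when the noise is skewed. These conclusions concern exact incentive-compatibility at all beliefs, and the gain from lying may be very small.

We have not settled Proposition \ref{converse} for light-tailed noise that fails its moment condition for every $\alpha>1$. For such noise, Proposition \ref{limit} leaves only a discrete set of thresholds in $(0,\bar z)$ undecided. It would also be interesting to know what replaces equation (\ref{foc}) when there are several explanatory variables.

\bigskip\bigskip
\noindent{\LARGE Appendix: Proofs of Propositions \ref{converse} and \ref{rates}}\medskip

\head{Preliminaries}
Let the noise be smooth, light-tailed and asymmetric. Fix $T_2\in(0,\bar z)$ and $\Theta'$ with $\Theta=\theta(T_2)<\Theta'<\bar\theta$. Put $\gamma(w)=g(w)/w$. The functions $\psi$, $g\psi=M'(w)M(-w)+M(w)M'(-w)$ and $\gamma\psi$ are analytic and bounded on $|\re w|\leq\Theta'$. For some $\eta>0$,
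\begin{equation}\label{decay}
|\psi(\theta+iy)|\leq\psi(\theta)(1+y^2)^{-\eta}\qquad(0\leq\theta\leq\Theta,\ y\in\mathbb R).
\end{equation}
For small $y$ this holds because $K''>0$. On compact sets of $y\neq0$ it holds because the noise is not lattice. For large $|y|$, apply the three-lines theorem to $w\mapsto M(w)e^{(w-iy)^2}$ on $0\leq\re w\leq\Theta'$. This transfers the polynomial decay of $\chi$, with a smaller exponent, to $M(\theta+iy)$.

We have $\E[e^{NwD}]=\psi^N$ and $\E[Se^{NwD}]=g\psi^N$. For large $N$, Fourier inversion gives
\begin{equation}\label{inversion}
\big(u,\,v,\,V\big)(z)=\frac1{2\pi i}\int_{\re w=\theta}\big(N,\,Ng(w),\,\gamma(w)\big)\,\psi(w)^Ne^{-Nwz}\,dw
\end{equation}
for any $\theta\in[0,\Theta]$. The formula for $V$ follows by integrating that for $v$ when $\theta>0$, and by continuity when $\theta=0$.

Let $\varphi$ be the standard normal density, and define the Hermite polynomials by $\He_n\varphi=(-1)^n\varphi^{(n)}$. Recall that $\He_n$ has $n$ simple real zeros.

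\begin{lemma}\label{saddle}
(a) $\sup_{\mathbb R}|v|\to0$. Uniformly on $[0,T_2]$, we have $u=e^{-NI+o(N)}$, $u'/u=O(N)$, $m\to\mu$ and $m'\to\mu'$. For large $N$, $u$ is log-concave on $[0,T_2]$.

(b) Let $z_N\to z_*$ in $[0,T_2]$. Put $\theta_N=\theta(z_N)$ and $s_N=\sqrt{K''(\theta_N)/N}$, and let $n\geq0$ be the order of $\gamma$ at $\theta_*=\theta(z_*)$. For suitable constants $C_N\neq0$, the function
\[
\tilde V(\tau)=C_Ne^{N\theta_Ns_N\tau}\,V(z_N+s_N\tau)
\]
converges to $\He_n\varphi$ if $z_N=z_*$ for all $N$, and to $\varphi$ if $\sqrt N|z_N-z_*|\to\infty$. The convergence is uniform and extends to derivatives of any fixed order.
\end{lemma}

\begin{proof}
Since $|g\psi|\leq Cy^2$ at $w=iy$, (\ref{decay}) and (\ref{inversion}) with $\theta=0$ give $\sup|v|=O(N^{-1/2})$. It suffices to prove the other assertions along sequences $z_N\to z_*$. Substituting $w=\theta_N+iy/(Ns_N)$ in (\ref{inversion}) gives
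\[
s_Ne^{NI(z_N)+N\theta_Ns_N\tau}u(z_N+s_N\tau)=\frac1{2\pi}\int E_N(y)e^{-iy\tau}dy,
\]
where $E_N(y)=(\psi(w)/\psi(\theta_N))^Ne^{-N(w-\theta_N)z_N}\to e^{-y^2/2}$.

Suppose we insert in the integral a factor that tends pointwise to $(iy)^l$, and whose product with $\psi(w)$ is bounded by a fixed polynomial in $|y|$. By (\ref{decay}), the other $N-1$ factors $\psi(w)/\psi(\theta_N)$ have a product that is $O((1+y^2)^{-a})$ for any given $a$, uniformly in large $N$. By dominated convergence the right side tends to $\He_l\varphi$, with derivatives.

The factor $1$ gives the assertions about $u$. The factor $(g(w)-g(\theta_N))/s_N$ tends to $iy\mu'(z_*)$, and its product with $\psi(w)$ is $O(|y|)$. Dividing the two limits shows that $(m(z_N+s_N\tau)-\mu(z_N))/s_N\to\mu'(z_*)\tau$ locally, with derivatives. This proves (a).

For (b), note that $|\gamma(w)\psi(w)|\leq C|w-\theta_*|^n$ on the strip. In the first case use the factor $n!(Ns_N)^n\gamma(w)/\gamma^{(n)}(\theta_*)\to(iy)^n$. In the second use $\gamma(w)/\gamma(\theta_N)\to1$, noting that $|\gamma(\theta_N)|$ is of exact order $|\theta_N-\theta_*|^n$.
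\end{proof}

\head{Proof of Proposition \ref{converse}}
Claim \ref{extreme} and Proposition \ref{balanced} show that (iii) implies (ii), which implies (i). By Claim \ref{extreme}, it remains to reach a contradiction when the noise is asymmetric, $0<t<R$, and the estimator is IC for infinitely many $N$.

Since $|w\varepsilon|\leq|\varepsilon|^\alpha+|w|^{\alpha/(\alpha-1)}$, the function $M$ is entire of finite order. So $\bar z=R$, and $g$ and $K'=\psi'/\psi$ are meromorphic on $\mathbb C$. The function $g$ is even and not identically zero, and $K'$ is odd. Put $\theta=\theta(t)>0$ and
\[
\Psi=\psi e^{-tw},\qquad F=\frac{\Psi'}{\Psi}=K'-t,\qquad
\Omega=\frac gw-j\left(\frac gF\right)',\qquad Q=\frac\Omega F .
\]

\textit{Step 1: Near $\theta$, $Q$ is a holomorphic function of $\Psi$.} By (\ref{foc}) and (\ref{inversion}),
\[
\int_{\re w=\theta}\left(\frac gw+jNg\right)\Psi^Ndw=0
\]
for infinitely many $N$. Choose a local coordinate $y$ at $\theta$ with $\Psi=\Psi(\theta)e^{y^2/2}$, so that $F\,dw=y\,dy$. Write $(g/w)dw=\sum a_ny^ndy$ and $g\,dw=\sum\tilde a_ny^ndy$. By (\ref{decay}), the part of the line away from $\theta$ contributes an exponentially small multiple of $\Psi(\theta)^N$. The saddlepoint method therefore gives the integral the full asymptotic expansion
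\[
i\Psi(\theta)^N\sqrt{2\pi/N}\sum_{n\geq0}(-1)^n(2n-1)!!\,N^{-n}(a_{2n}+jN\tilde a_{2n}).
\]
The coefficient of each power of $N$ must vanish. So $j\tilde a_0=0$ and $a_{2n}=j(2n+1)\tilde a_{2n+2}$ for all $n$. On the other hand,
\[
yQ=\sum a_ny^n-j\sum(n-1)\tilde a_ny^{n-2}.
\]
The relations just found remove all even powers of $y$, and there is no term in $y^{-1}$. Thus $Q$ is a holomorphic function of $y^2$, and hence of $\Psi$.\medskip

\textit{Step 2: There are entire functions $H,P$ and a meromorphic function $Q_1$ on $\mathbb C$ with $\Psi=P\circ H$, $Q=Q_1\circ H$ and $H'(\theta)=0$.} At any point $w_0$, choose a local coordinate $s$ with $\Psi=\Psi(w_0)+s^n$. The Laurent series of $Q$ in $s$ is a convergent Puiseux series in $\Psi-\Psi(w_0)$. Let $e$ be the greatest common divisor of $n$ and the exponents that occur in the Laurent series. Convergent Puiseux elements form a Riemann surface (Weyl (1964), \S\S2--3), and $s^e$ is a local coordinate at this element. We obtain a holomorphic map from $\mathbb C$ onto a connected Riemann surface $X$, given locally by $s\mapsto s^e$, through which $\Psi$ and $Q$ factor. By Step 1, $e=2$ at $\theta$.

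The surface $X$ carries a non-constant holomorphic function, so it is not compact, and its universal cover is a disc or the plane. Lift the map $\mathbb C\to X$ to this cover and call the lift $H$. Liouville's theorem excludes the disc. This proves Step 2.\medskip

\textit{Step 3: If $\zeta$ is a pole of $g$, the fiber $\{w:H(w)=H(\zeta)\}$ is finite and lies on the line $\mathbb R\zeta$.} All poles of $g$ are zeros of $\Psi$, and no zero of $\Psi$ is real. At a zero $\zeta$ of $\Psi$, let $M(w)$ and $M(-w)$ vanish to orders $n_+$ and $n_-$. The residues of $g$ and $F$ are $n_+-n_-$ and $n_++n_-$. So $g/F$ is holomorphic at $\zeta$, and
\[
\zeta\,Q(\zeta)=\frac{n_+-n_-}{n_++n_-}\in[-1,1].
\]
If $\zeta$ is a pole of $g$, then $Q(\zeta)\neq0$. Every $\zeta'$ in the same fiber is a zero of $\Psi$ with $Q(\zeta')=Q(\zeta)$. Hence $\zeta'Q(\zeta)\in[-1,1]$, which proves Step 3.\medskip

\textit{Step 4: $H$ is not a polynomial.} Suppose it is. Its degree $d$ is at least two, since $H'(\theta)=0$. If $d\geq3$, then for large real $\xi$ the fiber through $-\xi$ contains a point $w\sim-\xi e^{2\pi i/d}$, for which $|\re w|<\xi$. This is impossible, because it gives
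\[
\Psi(-\xi)=|\Psi(w)|\leq\psi(\re w)e^{-t\re w}<\psi(\xi)e^{t\xi}=\Psi(-\xi).
\]
If $d=2$, the fibers are $\{w,2\theta-w\}$. For non-real $\zeta$ we have $2\theta-\zeta\notin\mathbb R\zeta$, so by Step 3, $g$ has no poles. By Hadamard's theorem applied to $M(w)/M(-w)$, $g$ is a polynomial. Also, $\Psi(2\theta-w)=\Psi(w)$ implies $K'(w+2\theta)=K'(w)+2t$, so $K'$ grows linearly on the real line. There $|g|\leq|K'|$, because $|\mu(z)|\leq|z|$. An even polynomial of at most linear growth that vanishes at zero is identically zero, a contradiction.\medskip

\textit{Step 5: $g$ is rational, and $H'=p_1e^{p_2}$ for polynomials $p_1,p_2$ with $d=\deg p_2\geq1$.} By Picard's theorem, $H$ has at most one finite fiber. By Step 3, $g$ has finitely many poles, so it is rational by Hadamard's theorem. Since $P\circ H$ has finite order and $P$ is not constant, $H$ has finite order (P\'{o}lya (1926)). It therefore suffices to show that every zero of $H'$ is a zero or a pole of $g$.

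Suppose instead that $H$ has local degree $e\geq2$ at $\zeta$ and that $g(\zeta)\neq0,\infty$. In particular $\zeta\neq0$. Both $F$ and $\Omega=QF$ equal $H'$ times a meromorphic function of $H$. Their orders at $\zeta$, if finite, are thus congruent to $-1$ modulo $e$. There are three cases.
\begin{itemize}
\item If $j=0$, then $\Omega=g/w$ has order zero.
\item If $\Psi$ has a zero of order $n$ at $\zeta$, then $\Omega(\zeta)=g(\zeta)(1/\zeta-j/n)$. This is not zero, since $\zeta$ is not real, so again the order is zero.
\item If $j>0$ and $\Psi(\zeta)\neq0$, then $F$ has order $le-1$ for some $l\geq1$, and $\Omega$ has order $-le$.
\end{itemize}
In each case the order of $\Omega$ is divisible by $e$, a contradiction.\medskip

\textit{Step 6: $d$ is even.} Let $aw^d$ be the leading term of $p_2$. Call a closed sector \textit{decaying} if $\re(aw^d)<0$ at its non-zero points, and \textit{growing} if $\re(aw^d)>0$ there. Integration by parts shows that, as $w\to\infty$, we have $H\sim H'/p_2'$ in a growing sector. In a decaying sector $H-b\sim H'/p_2'$, where the constant $b$ depends on the sector.

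Thus $\Psi$ is bounded in decaying sectors. As $\Psi$ tends to infinity along the positive axis, that axis is not in a decaying sector. Consequently some decaying sector $\Sigma$ points into the open left half-plane. (For $d\geq2$ this is automatic, and for $d=1$ it fails only if $a$ is real and negative.)

If $d$ is odd, then $-\Sigma$ is growing and $\log H\sim aw^d$ there. By Rouch\'{e}'s theorem, the values of $\log H$ on $-\Sigma$ cover the far part of an open sector of the right half-plane. So $H(-\Sigma)$ contains all points of large modulus. But $|\Psi(-w)|=|\Psi(w)|e^{2t\re w}$ is bounded for $w\in\Sigma$. Hence $P$ is bounded, a contradiction.\medskip

\textit{Step 7: $d$ is not even.} If it is, both $\Sigma$ and $-\Sigma$ are decaying. In each of them, $F=(P'/P)(H)H'$ tends to zero if $P(b)\neq0$, and $F\sim np_2'$ if $P$ has a zero of order $n$ at $b$. Since $F(w)+F(-w)=-2t$, the second alternative holds in both. Writing $\kappa=K'$, we have $\kappa\sim\kappa_0w^{d-1}$ with $\kappa_0\neq0$. By narrowing $\Sigma$ and using Cauchy's estimates, we may differentiate asymptotic relations.

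As $g$ is rational and $d\geq2$, we have $(g/F)'=o(g/w)$. So in $\Sigma$, both $Q(w)$ and $Q(-w)$ are asymptotic to $g/(w\kappa)$, which behaves like a power of $w$. But $Q=Q_1(H)$, and $H-b$ is exponentially small. So $Q_1$ has neither a zero nor a pole at $b$, in either sector. Hence, for one constant $c\neq0$,
\[
g\sim cw\kappa,\qquad Q(w)\approx c,\qquad Q(-w)\approx c\qquad\text{in }\Sigma,
\]
where $\approx$ denotes equality up to $O(|w|^{-n})$ for every $n$. Put $f=g/(\kappa^2-t^2)$. Since $g$ is even and $\kappa$ is odd, the last two relations read
\[
\frac gw-j\big(f\kappa+tf\big)'\approx c(\kappa-t),\qquad
\frac gw+j\big(f\kappa-tf\big)'\approx c(\kappa+t).
\]
Their difference gives $j(f\kappa)'\approx ct$. As $f\kappa\sim cw$, this forces $j=t$ and $f\kappa\approx cw+c'$ for a constant $c'$. Their sum then gives $g/w-t^2f'\approx c\kappa$. Substituting $g=f\kappa^2-t^2f$ and using $f\sim(c/\kappa_0)w^{2-d}$, we obtain
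\[
\frac{c'\kappa}{w}\approx t^2\left(\frac fw+f'\right)=\frac{ct^2}{\kappa_0}\big(3-d+o(1)\big)w^{1-d}.
\]
The right side tends to zero and $\kappa/w$ does not, so $c'=0$. But then $d=3$, which is not even. This contradiction completes the proof.\ \rule{0.5em}{0.5em}

\head{Proof of Proposition \ref{rates}}
Choose $T<T_1<T_2<\bar z$. All estimates below are uniform over $0\leq j\leq t\leq T$.\medskip

\textit{Step 1: Part (i).} Necessity was shown in Section 3, so assume $A(t)=0$. By Lemma \ref{saddle}(a), there is $L<1$ such that $|m'|\leq L$ on $[0,T_2]$ for large $N$. For $z\in[0,T_1]$, put $\tilde W(z)=\int_z^{T_2}(y-z)u(y)dy$. The function $u\mathbf 1_{[-T_2,T_2]}$ is even and log-concave, so (\ref{lc}) holds with $\tilde W$ in place of $W$. By (\ref{tilt}),
\[
|mU-V|\leq L\tilde W+|m|U(T_2)+|V(T_2)|=L\tilde W+O(e^{-NI(T_2)}).
\]
Lemma \ref{saddle}(a) also gives $|B'|/B^2\leq e^{NI(T_1)+o(N)}$ on $[0,T_1]$. So (\ref{deriv}) yields $|(A/B)'|\leq L+o(1)$ there, and (\ref{suff}) holds on $[0,T_1]$ for large $N$. It also holds for $z<0$, where $B\geq\frac12$ and $|A(z)|\leq(|z|+j)\sup|v|$.

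This proves (\ref{ic3}) when $t+\beta\leq T_1$. For larger $\beta$, the interval $[t-\beta,T_1]$ leaves a slack in (\ref{ic3}) of at least
\[
\int_{t-\beta}^{T_1}(\beta-|z-t|)B(z)\,dz\geq\int_T^{T_1}(T_1-z)U(z)\,dz\geq e^{-NI(T)-o(N)}.
\]
The remaining term satisfies $|\int_{T_1}^{t+\beta}A|\leq\E[|S|(D-T_1+j);D\geq T_1]=O(e^{-NI(T_1)})$ by (\ref{tilt}). It is smaller than the slack for large $N$.\medskip

\textit{Step 2: The zeros of $V$.} By Lemma \ref{saddle}(b), any convergent sequence of zeros of $V$ in $[0,T]$ stays within $O(N^{-1/2})$ of its limit $z_*$. In a sufficiently wide window of that size, $V$ has exactly $n$ zeros, all simple, where $n$ is the order of $\gamma$ at $\theta(z_*)$. For $z_*>0$ this is the order of $\mu$ at $z_*$. For $z_*=0$ it is $k-2$, and $V$ is odd, so $(k-3)/2$ of these zeros are positive. They are asymptotic to $\sigma\sqrt{2/N}$ times the positive zeros of $\He_{k-2}$. For large $N$, then, $V'(0)\neq0$ and $V$ has exactly $(k-3)/2+n(T)$ zeros in $(0,T]$. This proves (ii) and (iii) for $\rho=0$.\medskip

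\textit{Step 3: For large $N$, the function $Z(z)=zV'(z)/V(z)$ has a negative derivative on $(0,T]$ wherever $V\neq0$.} We have $Z'=-J/V^2$, where $J=z(V'^2-VV'')-VV'$. Suppose that $J(\xi_N)\leq0$ along a sequence $\xi_N\in(0,T]$. Pass to a subsequence on which $\xi_N\to z_*$ and $\sqrt N|\xi_N-z_*|$ is either bounded or tends to infinity. Apply Lemma \ref{saddle}(b) with $z_N=z_*$ in the first case and $z_N=\xi_N$ in the second. Then $\xi_N=z_N+s_N\tau_N$ with $\tau_N$ bounded, and $J(\xi_N)$ has the sign of
\begin{equation}\label{sign}
\frac{\xi_N}{s_N}\big(\tilde V'^2-\tilde V\tilde V''\big)-\tilde V\tilde V'+N\theta_Ns_N\tilde V^2\qquad\text{at }\tau_N .
\end{equation}
The limit of $\tilde V$ has the form $f=\varphi\prod_i(\tau-\omega_i)$, with distinct real $\omega_i$. The function $f'^2-ff''=f^2[1+\sum_i(\tau-\omega_i)^{-2}]$ is positive everywhere, including at the $\omega_i$. So (\ref{sign}) is eventually positive if $\xi_N/s_N\to\infty$.

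The only other case is $z_N=z_*=0$, with $\tau_N>0$. Write $\tilde V=\tau Y$, where $Y$ is even. Then (\ref{sign}) equals $\tau^3[Y'^2-YY''-YY'/\tau]$. The bracket converges locally uniformly, also at $\tau=0$, because $\tilde V$ converges with three derivatives. The limit of $Y$ is $Y_\infty=\varphi\prod_{\omega_i>0}(\tau^2-\omega_i^2)$, so the limit of the bracket is
\[
Y_\infty^2\left[2+\sum_{\omega_i>0}\frac{4\omega_i^2}{(\tau^2-\omega_i^2)^2}\right].
\]
This too is positive everywhere, and we again have a contradiction.\medskip

\textit{Step 4: Parts (ii) and (iii) for $\rho>0$.} As the zeros of $V$ are simple, (\ref{foc}) is equivalent to $Z(t)=1/\rho$. Since $Z(0+)=1\leq1/\rho$, Step 3 shows that there is no solution before the first positive zero of $V$, and none at all if $V$ has no zero in $(0,T]$. Between consecutive positive zeros, $Z$ falls from $+\infty$ to $-\infty$, so there is exactly one solution.

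Now let $z_*\in[0,T)$ be a zero of $\mu$, and let $\tau$ be a large constant. By Lemma \ref{saddle}(b), at $z_*+s_N\tau$ we have $V'/V=-N\theta(z_*)+\tilde V'/(s_N\tilde V)<0$ for large $N$. So $Z$ becomes negative within $O(N^{-1/2})$ after each cluster of zeros of $V$, including the last. Each zero of $V$ in $(0,T]$ is therefore followed by exactly one solution, at distance $O(N^{-1/2})$. Together with Step 2, this proves (ii) and (iii).\ \rule{0.5em}{0.5em}

\end{document}
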